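\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{res}{Result}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{deft}{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SSE}{\mathrm{SSE}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Predictive matching and the form of objective priors\\ for variable selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayarri, Berger, Forte and Garc\'ia-Donato showed that, among scale mixtures of normal priors, null predictive matching singles out the scale matrix of the $g$-prior. We show that the normal mixture form need not be assumed. If three or more coefficients are, after any linear transformation, conditionally i.i.d.\ from a symmetric distribution, then the prior is null predictive matching if and only if it is a mixture of $g$-priors. This fails for two coefficients. For unit information priors of arbitrary form, matching at a set of sample sizes forces the elliptical contours of the $g$-prior if and only if the reciprocals of those sample sizes have infinite sum. We also find the exact trade-off between matching, information consistency and the conditional Lindley paradox, and give a closed form prior that attains it.
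\end{abstract}

\section{Introduction}

\subsection{Background}

Bayes factors between nested linear models depend on the prior for the extra coefficients at every sample size, so a default choice of that prior needs a justification. \citet{BBFG}, hereafter BBFG, proposed to find one by listing criteria that the prior ought to meet and asking how much freedom they leave. Their main uniqueness theorem (their Result~3) concerns \emph{null predictive matching}, the requirement that a model with no residual degrees of freedom have Bayes factor one against the null model. A scale mixture of normals with a fixed scale matrix has this property exactly when the matrix is a multiple of the one in Zellner's $g$-prior. The normal mixture form itself was assumed, on computational grounds.

Later work extended matching to singular designs within the same family \citep{BGMP}, and characterized information consistency for mixtures of conjugate priors \citep{Mulder}. Many priors in use lie outside the family. Examples are the Laplace, horseshoe and product moment priors \citep{PC,CPS,JR}, and the block $g$-priors of \citet{Som14,Som16} and \citet{PR}. The latter were introduced because the usual mixtures of $g$-priors, including the one recommended by BBFG, suffer from a \emph{conditional Lindley paradox}. To our knowledge it has not been determined which priors outside the family are matching, nor whether matching can be reconciled with avoiding the paradox.

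The ideal answer would be that the criteria force a mixture of $g$-priors. Without qualification this is false (Corollary~\ref{cor:seven}). We prove the following.
\begin{itemize}
\item Every volume-preserving linear symmetry of a nondegenerate matching prior preserves the information matrix (Result~\ref{res:sym}). This gives the uniqueness theorem of BBFG without normality.
\item Among hierarchical priors in dimension at least three, the matching priors are exactly the mixtures of $g$-priors (Result~\ref{res:main}, our main theorem). Dimension three cannot be lowered.
\item For unit information priors of arbitrary form, matching at all sample sizes in a set $\mathcal S$ forces the contours of the $g$-prior exactly when $\sum_{n\in\mathcal S}1/n=\infty$ (Result~\ref{res:muntz}).
\item If a submodel has a prior with Cauchy tails, no matching prior for a larger model avoids the conditional Lindley paradox. Lighter tails remove the obstruction, and we find the exact threshold (Results~\ref{res:clp} and~\ref{res:prior}).
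\end{itemize}

Result~\ref{res:main} has two lines of antecedents in probability. Three or more \emph{independent} variables whose joint direction is uniform on the sphere are normal \citep{Kot,Letac}, while two need not be \citep{Laha,Steck}. A \emph{spherically symmetric} exchangeable sequence is a scale mixture of normals \citep{Kingman}; for versions in which only a few coordinates are assumed spherical, see \citet[Section~4.3]{Bryc} and \citet{Newman}. Here the variables are only conditionally independent and only their direction is uniform, so neither line applies directly.

Section~\ref{sec:crit} states the criteria in the form that we need, and Section~\ref{sec:priors} derives their consequences. Section~\ref{sec:summary} gives the resulting prior and Bayes factors. Longer proofs are in the Appendix.

\subsection{Notation}

For data $y\in\R^n$, the models are
\[
M_0:\ y\sim\N_n(X_0\beta_0,\sigma^2I),\qquad
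M_i:\ y\sim\N_n(X_0\beta_0+X_i\beta_i,\sigma^2I).
\]
Here $X_0$ has $k_0$ columns, $X_i$ consists of $k_i$ of the $p$ candidate covariates, and $(X_0,X_i)$ has full column rank. We write $m_i(y)$ for the marginal likelihood, $B_{ij}=m_i/m_j$ for the Bayes factor and $\SSE_i$ for the residual sum of squares. The index $i$ is dropped when only one model is involved.

Let $V=(I-X_0(X_0^tX_0)^{-1}X_0^t)X_i$, and let $R$ be a square matrix with $R^tR=V^tV$. With $\hat\beta$ the least squares estimate, put
\[
\theta=R\beta/\sigma,\qquad x=R\hat\beta,\qquad \nu=n-k_0-k .
\]
Let $e\in\R^\nu$ be the residual vector in orthonormal coordinates, so that $|e|^2=\SSE_i$ and $|x|^2+|e|^2=\SSE_0$. Throughout, $\phi_k$ is the standard normal density on $\R^k$, and $\eps$ is a standard normal vector independent of everything else.

A random vector is \emph{spherical} if its law is invariant under orthogonal maps. Thus $\theta$ is spherical when the prior has the contours $\beta^tV^tV\beta=\text{constant}$ of the $g$-prior. A \emph{mixture of $g$-priors} is a prior with $\theta\mid g\sim\N_k(0,gI)$ for some random $g\ge0$.

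\section{Criteria for the prior}\label{sec:crit}

\subsection{Basic and invariance criteria}

By Result~1 of BBFG, propriety and group invariance amount to requiring that $\beta/\sigma$ have a proper distribution not involving $(\beta_0,\sigma)$. The common parameters receive the right-Haar prior $1/\sigma$. We adopt this structure and allow $\theta$ to have any probability distribution on $\R^k$.

Let $f$ be the density of $Z=\theta+\eps$. It is positive, bounded and continuous. Integrating out $\beta_0$ and $\beta$, and putting $s=1/\sigma$, gives
\begin{equation}\label{eq:marg}
m_i(y)=c_0\int_0^\infty s^{k+\nu-1}f(sx)\,\phi_\nu(se)\,ds,\qquad c_0=|X_0^tX_0|^{-1/2}.
\end{equation}
The same formula with $f=\phi_k$ gives $m_0(y)$.

\subsection{Predictive matching criterion}

\begin{deft}\label{def:match}
The prior, or the vector $\theta$, is \emph{null predictive matching} (briefly, \emph{matching}) if
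\begin{equation}\label{eq:match}
\int_0^\infty s^{k-1}f(sx)\,ds=\int_0^\infty s^{k-1}\phi_k(sx)\,ds\qquad\text{for all }x\ne0 .
\end{equation}
\end{deft}

When $n=k_0+k$, this says that $B_{i0}=1$, which is the property in Result~3 of BBFG. It implies their dimensional predictive matching. For larger $n$, Definition~\ref{def:match} extends that property to the prior actually in use: the Bayes factor must be one if only the $k_0+k$ least squares estimates are reported and the residuals are withheld.

\begin{lem}\label{lem:basic}
If $\theta$ is matching, then $Z/|Z|$ is uniform on the sphere, and all orthogonal transforms and all subvectors of $\theta$ are matching. Every spherical $\theta$ is matching.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:match} are homogeneous of degree $-k$. On the unit sphere they are the densities of $Z/|Z|$ and $\eps/|\eps|$. This gives every claim except the one on subvectors, which follows by integrating \eqref{eq:match} over the omitted coordinates of $x$.
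\end{proof}

\subsection{Consistency criteria}

We call a law for $\theta$ \emph{information consistent with $\nu$ degrees of freedom}, where $\nu\ge1$, if the Bayes factor $B_{i0}$ given by \eqref{eq:marg} tends to infinity whenever $\SSE_i/\SSE_0\to0$. The following proposition extends to all priors the conditions given for normal mixtures by \citet{Liang}, BBFG and \citet{Mulder}.

\begin{prop}\label{prop:info}
Information consistency with $\nu$ degrees of freedom holds if and only if
\[
J_\nu(u):=\int_0^\infty r^{k+\nu-1}f(ru)\,dr=\infty\qquad\text{for every unit vector }u.
\]
For spherical $\theta$, this is equivalent to $\E|\theta|^\nu=\infty$.
\end{prop}

\begin{proof}
The Bayes factor is scale invariant, so we may take $|x|^2+|e|^2=1$, which makes $m_0$ constant. If $e\to0$ and $x\to u$, Fatou's lemma gives $\liminf m_i\ge c_0\phi_\nu(0)J_\nu(u)$. Sufficiency follows by compactness of the sphere. Conversely, for $x=u$ and $e\to0$, monotone convergence shows that $B_{i0}$ tends to a constant multiple of $J_\nu(u)$. Finally, the integral of $J_\nu$ over the sphere is $\E|Z|^\nu$.
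\end{proof}

The last criterion is due to \citet{Som14,Som16}. Let $M_j\subset M_i$ with $1\le k_j<k_i$ and $n>k_0+k_i$. Choose $R_i$ block upper triangular with leading block $R_j$, and write $x=(x_1,x_2)$ accordingly. Then $x_1$ and $(x_2,e)$ play the roles of $x$ and $e$ for $M_j$. Increasing the coefficients shared by the two models changes only $x_1$, and leaves the $F$ statistic for comparing them unchanged.

\begin{deft}
The priors for $M_i$ and $M_j$ \emph{avoid the conditional Lindley paradox} if $\liminf_{|x_1|\to\infty}B_{ij}>0$ for every fixed $x_2$ and $e\ne0$.
\end{deft}

\section{Priors that satisfy the criteria}\label{sec:priors}

\subsection{Justification of the scale matrix}

\begin{res}\label{res:sym}
Suppose that the prior is matching and is not concentrated on a proper linear subspace. If $|\det T|=1$ and $T\beta/\sigma$ has the same distribution as $\beta/\sigma$, then $T^t(V^tV)T=V^tV$.
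\end{res}

\begin{proof}
See Appendix~\ref{app:sym}.
\end{proof}

\begin{cor}\label{cor:scale}
Let $\beta=\sigma A\xi$, where $A$ is a nonsingular matrix and $\Pr(\xi\ne0)>0$. Suppose that the law of $\xi$ is invariant under permutations and sign changes of its coordinates. If the prior is matching, then $AA^t$ is a multiple of $(V^tV)^{-1}$. For spherical $\xi$, the converse also holds.
\end{cor}

\begin{proof}
The support of $\xi$ spans a nonzero subspace invariant under signed permutations, hence spans $\R^k$. Apply Result~\ref{res:sym} to $T=AOA^{-1}$ for each signed permutation matrix $O$. It follows that $A^tV^tVA$ commutes with every such $O$, so it is a multiple of $I$. The converse follows from Lemma~\ref{lem:basic}.
\end{proof}

Result~3 of BBFG is the case in which $\xi$ is a scale mixture of standard normal vectors. Result~\ref{res:sym} also shows that a prior density unchanged by reversing the sign of any one coefficient can be matching only if $V^tV$ is diagonal.

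\subsection{Justification of the normal mixture form}

\begin{deft}
A prior is \emph{hierarchical} if $\beta=\sigma A\xi$, where $A$ is a nonsingular matrix, $\Pr(\xi\ne0)>0$, and $\xi_1,\dots,\xi_k$ are i.i.d.\ from $F$ given $F$. Here $F$ is a possibly random distribution on $\R$, symmetric about zero.
\end{deft}

Both $A$ and the law of $F$ may depend on the design and on $n$. The class contains the normal mixtures considered by BBFG. It also contains the Laplace, horseshoe and product moment priors scaled by $\sigma$, with arbitrary hyperpriors, as well as priors in which $F$ is modeled nonparametrically.

\begin{res}\label{res:main}
Let $k\ge3$. A hierarchical prior is matching if and only if $AA^t$ is a multiple of $(V^tV)^{-1}$ and $F=\N(0,g)$ almost surely for some random $g\ge0$. In particular, the matching hierarchical priors are exactly the mixtures of $g$-priors with $\Pr(g>0)>0$.
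\end{res}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

For $k\ge3$, then, the Laplace, horseshoe and product moment priors fail to match for every design, and no linear transformation or hyperprior can repair them. The symmetry of $F$ is used only to identify $AA^t$. It can be dropped if $AA^t$ is assumed to be a multiple of $(V^tV)^{-1}$.

The restriction $k\ge3$ is necessary. The following example is in the spirit of \citet{Laha} and \citet{Steck}, with the added constraint that the law of $Z$ must have a normal convolution factor.

\begin{example}
Let $\Pr(S>s)=2/s^2$ for $s\ge\sqrt2$. Given $S$, let $\theta_1/\sqrt{S^2-1}$ have density
\[
(1-\kappa+\kappa z^2)\,\phi_1(z),\qquad \kappa=\frac{S^2}{2(S^2-1)}\le1 .
\]
Let $\theta_2$ be an independent copy of $\theta_1$. Given $S$, the characteristic function of $Z_1=\theta_1+\eps_1$ is $(1-S^2\omega^2/2)e^{-S^2\omega^2/2}$. So $Z_1$ is distributed as $S\eta$, where $\eta$ is independent of $S$ with density $(1+z^2)\phi_1(z)/2$. For real $t$, this gives
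\[
\E|Z_1|^{\mathrm{i}t}=2^{\mathrm{i}t/2}\,\frac{2+\mathrm{i}t}{2-\mathrm{i}t}\;\E|\eps_1|^{\mathrm{i}t}.
\]
The factor in front has modulus one. Hence $\log|Z_1/Z_2|$ is distributed as $\log|\eps_1/\eps_2|$, and by symmetry $(Z_1,Z_2)$ has uniform direction. The density of $Z_1$ is $O(|z|^{-3})$, so the left side of \eqref{eq:match} is continuous, and \eqref{eq:match} holds for all $x\ne0$. Yet $\theta$ is not even spherical, because its coordinates are independent and not normal.
\end{example}

Block $g$-priors need not be hierarchical in our sense, but they are equally rigid.

\begin{prop}\label{prop:block}
Let $\beta\mid G\sim\N_k(0,\sigma^2G^{1/2}(V^tV)^{-1}G^{1/2})$, where $G=\operatorname{diag}(g_1,\dots,g_k)$ has any distribution. The prior is matching if and only if $g_1=\dots=g_k$ almost surely.
\end{prop}

\begin{proof}
See Appendix~\ref{app:block}.
\end{proof}

This covers the priors of \citet{PR}. The block hyper-$g$ prior of \citet{Som14} with two or more blocks also fails to match. Indeed, reversing the sign of one block and applying Result~\ref{res:sym} shows that the blocks would have to be orthogonal, and then Proposition~\ref{prop:block} applies.

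\subsection{Priors of arbitrary form}

Every spherical $\theta$ is matching, so the most that matching could imply for a general prior is sphericity. Consider \emph{unit information} priors, for which $\theta=\sqrt n\,\xi$ and the law of $\xi$ does not depend on $n$. The prior of \citet{ZS} is the case in which $\xi$ is standard $k$-variate Cauchy. When a fixed design is replicated, every prior that does not depend on $n$ has this form.

\begin{res}\label{res:muntz}
Let $k\ge2$, and let $\mathcal S$ be a set of positive integers.
\begin{enumerate}
\item[(a)] If $\sum_{n\in\mathcal S}1/n=\infty$, then $\sqrt n\,\xi$ is matching for all $n\in\mathcal S$ if and only if $\xi$ is spherical.
\item[(b)] If $\sum_{n\in\mathcal S}1/n<\infty$, there is a nonspherical $\xi$ such that $\sqrt n\,\xi$ is matching for all $n\in\mathcal S$. Its density can be taken invariant under signed permutations, and between $1/2$ and $3/2$ times the standard $k$-variate Cauchy density.
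\end{enumerate}
\end{res}

\begin{proof}
See Appendix~\ref{app:muntz}.
\end{proof}

Part~(a) assumes no symmetry, density or moments. Part~(b) shows that some assumption of the kind made in Result~\ref{res:main} is unavoidable, even if all the other criteria are imposed.

\begin{cor}\label{cor:seven}
Suppose that $V^tV/n$ has a positive definite limit for the full model. There is a system of priors that satisfies all seven criteria of BBFG, with null and dimensional predictive matching at $n=k_0+k_i$, in which $\theta_i$ is nonspherical whenever $k_i\ge2$.
\end{cor}

\begin{proof}
Take $\xi_i$ from part~(b) with $\mathcal S=\{k_0+k_i\}$, and take it Cauchy if $k_i=1$. Write $V_i^tV_i=DCD$, with $D$ positive diagonal and $C$ a correlation matrix. Put $R_i=C^{1/2}D$ and $\beta_i=\sigma\sqrt n\,R_i^{-1}\xi_i$.

The prior is proper, group invariant and matching at $n=k_0+k_i$. It is unaffected by changes of units, and it has a proper limit because $R_i/\sqrt n$ converges. Each $B_{i0}$ lies between $1/2$ and $3/2$ times the Zellner--Siow Bayes factor. Model selection consistency and information consistency are therefore inherited from that prior \citep{Liang}.
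\end{proof}

\subsection{Implications for the conditional Lindley paradox}

\citet{Som14} proved that several particular mixtures of $g$-priors have the paradox. The next result shows that, given heavy tails in the smaller model, it is a consequence of matching alone. We say that $\theta_j$ has \emph{Cauchy tails} if its density is at least a constant times $|\theta_j|^{-k_j-1}$ outside a bounded set.

\begin{res}\label{res:clp}
Let $M_j\subset M_i$, with $k_j\ge1$, $d=k_i-k_j\ge1$ and $n>k_0+k_i$.
\begin{enumerate}
\item[(a)] If $\theta_i$ is matching and $\theta_j$ has Cauchy tails, then $B_{ij}\to0$ as $|x_1|\to\infty$, for every $x_2$ and $e\ne0$.
\item[(b)] If $\theta_i$ is matching and $\theta_j$ is information consistent with $d$ degrees of freedom, then the paradox is not avoided. Specifically, $\liminf_{|x_1|\to\infty}B_{ij}=0$ for $x_2=0$, and for every $x_2$ if $\theta_i$ is spherical.
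\item[(c)] If $\theta_j$ is spherical and is not information consistent with $d$ degrees of freedom, then there is a spherical, hence matching, $\theta_i$ for which $B_{ij}$ is bounded away from zero over all data.
\end{enumerate}
\end{res}

\begin{proof}
See Appendix~\ref{app:clp}.
\end{proof}

For spherical $\theta_j$, therefore, some matching prior for $M_i$ avoids the paradox if and only if $\E|\theta_j|^d<\infty$.

\section{Methodological summary for variable selection}\label{sec:summary}

If one wants a hierarchical prior and accepts null predictive matching, then for three or more coefficients only the distribution of $g$ remains to be chosen. Its tail involves a real choice. Cauchy tails give information consistency with a single residual degree of freedom, but they entail the conditional Lindley paradox.

To avoid the paradox, it is enough to let the tail parameter in the robust prior of BBFG depend on the model. Under $M_i$, take the mixture of $g$-priors with mixing density
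\begin{equation}\label{eq:prior}
p_i(g)=a_iL_i^{a_i}(1+g)^{-a_i-1}1_{\{1+g>L_i\}},\qquad
a_i=\frac{p+1-k_i}{2},\qquad L_i=\frac{n+1}{k_0+k_i}.
\end{equation}
This differs from their recommendation only in replacing $a=1/2$ by $a_i$. With $Q_{i0}=\SSE_i/\SSE_0$, their formula for the Bayes factor becomes
\begin{equation}\label{eq:BF}
B_{i0}=\frac{p+1-k_i}{p+1}\,L_i^{-k_i/2}\,Q_{i0}^{-(n-k_0)/2}\;
{}_2F_1\!\left[\frac{p+1}{2},\frac{n-k_0}{2};\frac{p+3}{2};\frac{1-Q_{i0}^{-1}}{L_i}\right].
\end{equation}

\begin{res}\label{res:prior}
Let $n\ge k_0+p+1$.
\begin{enumerate}
\item[(a)] The priors \eqref{eq:prior} are matching. The prior for $M_i$ is information consistent with $\nu$ degrees of freedom exactly when $\nu\ge p+1-k_i$, and in particular at sample size $n$.
\item[(b)] They avoid the conditional Lindley paradox for every pair $M_j\subset M_i$ of nonnull models. As $|x_1|\to\infty$,
\[
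B_{ij}\longrightarrow\frac{a_iL_i^{a_i}}{a_jL_j^{a_j}}\left(\frac{\SSE_j}{\SSE_i}\right)^{(n-k_0-p-1)/2}.
\]
\item[(c)] In any system of matching priors that avoids the paradox for all such pairs, no prior for a nonnull model $M_j$ is information consistent with fewer than $p+1-k_j$ degrees of freedom.
\end{enumerate}
\end{res}

\begin{proof}
See Appendix~\ref{app:prior}.
\end{proof}

The priors \eqref{eq:prior} thus attain the best possible threshold for all models at once. They are measurement invariant, and they have an intrinsic limit when $V^tV/n$ has a positive definite limit. For fixed $p$, the hypergeometric factor in \eqref{eq:BF} stays between positive constants as long as $Q_{i0}$ is bounded away from zero. Then $B_{i0}$ is within a bounded factor of $n^{-k_i/2}Q_{i0}^{-n/2}$, so model selection consistency holds under the usual conditions for BIC. We make no claim about growing $p$, where the tails for small models become light.

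\appendix
\section{Appendix}

\subsection{Proof of Result~\ref{res:sym}}\label{app:sym}

The matrix $RTR^{-1}$ preserves the law of $\theta$, and we must show that it is orthogonal. Write its singular value decomposition as $O_1DO_2$, with $D=\operatorname{diag}(d_1,\dots,d_k)$, and put $\eta=O_2\theta$. Then $D\eta$ is distributed as $O_1^t\theta$. By Lemma~\ref{lem:basic}, both $\eta$ and $D\eta$ are matching.

Suppose that $D\ne I$. Since $\det D=1$, we may assume that $d_1>1>d_2$. The function
\[
q(a,b)=\Pr(|a+\eps_1|>|b+\eps_2|)
\]
is strictly increasing in $|a|$ and strictly decreasing in $|b|$. Hence $q(d_1\eta_1,d_2\eta_2)\ge q(\eta_1,\eta_2)$, with equality only if $\eta_1=\eta_2=0$. By uniformity of direction, both sides have expectation $1/2$. So $\eta_1=\eta_2=0$ almost surely, and the prior is concentrated on a proper subspace, a contradiction. \qed

\subsection{Proof of Result~\ref{res:main}}\label{app:main}

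The key step is the following lemma. If moments of order four were available, it would follow by expanding $\E(Y_aY_b-Y_{a+b})^2$. With only three factors, positivity has to be used instead.

\begin{lem}\label{lem:three}
Let $Y_0=1,Y_1,Y_2,\dots$ be nonnegative random variables, and let $\lambda$ be a probability measure on $[0,1]$. Suppose that
\[
\E\,Y_aY_bY_c=\int z^{a+b+c}\,\lambda(dz)\qquad\text{for all integers }a,b,c\ge0 .
\]
Then there is a random variable $Y$ such that $Y_a=Y^a$ almost surely for all $a$.
\end{lem}

\begin{proof}
For a real polynomial $h(z)=\sum c_az^a$, put $Uh=\sum c_aY_a$. The hypothesis gives $\E[Y_a(Uh)^2]=\int z^ah^2\,d\lambda$. Taking $a=0$, we see that $U$ extends to an isometry of $L^2(\lambda)$ into the square integrable random variables, with $U1=1$. Since $Y_a\ge0$, Fatou's lemma along an almost surely convergent subsequence gives
\begin{equation}\label{eq:fatou}
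\E[Y_a(Uh)^2]\le\int z^ah^2\,d\lambda\qquad\text{for all }h\in L^2(\lambda).
\end{equation}
Define $Y=\limsup_{a\to\infty}Y_a^{1/a}$ and $I_t=U1_{[0,t]}$ for $0<t\le1$. We show that $I_t$ is essentially the indicator of $\{Y\le t\}$.

First, for $t'>t$, \eqref{eq:fatou} gives
\[
\E\Big[I_t^2\sum_aY_a\,(t')^{-a}\Big]\le\sum_a(t/t')^a<\infty .
\]
The series on the left diverges on $\{Y>t'\}$. Letting $t'\downarrow t$, we get $I_t=0$ almost surely on $\{Y>t\}$. Since $I_1=1$, this also shows that $Y\le1$.

Next, let $t<1$, and let $h$ be real and continuous on $[0,1]$ and zero on $[0,t]$. Extend $h$ by zero to the compact set
\[
K=\{z\in\mathbb C:|z|\le t\}\cup[t,1].
\]
The complement of $K$ is connected, and $h$ is continuous on $K$ and holomorphic in its interior. By Mergelyan's theorem \citep[Theorem~20.5]{Rudin}, there are polynomials $h_l$ with $\delta_l=\sup_K|h_l-h|\to0$. As $K$ is symmetric under conjugation, we may take their coefficients real. By Cauchy's estimate, the coefficient of $z^a$ in $h_l$ has modulus at most $\delta_lt^{-a}$. Hence
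\[
|Uh_l|\le\delta_l\sum_aY_at^{-a}\longrightarrow0\qquad\text{on }\{Y<t\}.
\]
Since $Uh_l\to Uh$ in $L^2$, we have $Uh=0$ almost surely on $\{Y<t\}$. The function $1_{(t,1]}$ is a bounded pointwise limit of such functions $h$. Therefore $1-I_t=0$ almost surely on $\{Y<t\}$.

Thus $I_t=1_{[0,t]}(Y)$ almost surely for $t=1$, and for every $t\in(0,1)$ that is not an atom of $Y$. Linear combinations of these indicators approximate $z^a$ uniformly on $[0,1]$. Passing to the limit gives $Y_a=Y^a$.
\end{proof}

We now prove Result~\ref{res:main}. Sufficiency follows from Lemma~\ref{lem:basic}. Suppose that the prior is matching. By Corollary~\ref{cor:scale}, $RA=cO$ with $c>0$ and $O$ orthogonal. So $c\xi$ is matching, and after rescaling $F$ we may assume that $c=1$.

Let $f_F$ be the density of $F*\N(0,1)$, which is positive and real analytic. By Lemma~\ref{lem:basic}, $(\xi_1,\xi_2,\xi_3)$ is matching. Evaluating \eqref{eq:match} at $x=(\sqrt{a+1},\sqrt{b+1},\sqrt{c+1})$, where now $a,b,c$ are nonnegative integers, gives
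\[
\int_0^\infty s^2\,\E\big[f_F(s\sqrt{a+1})\,f_F(s\sqrt{b+1})\,f_F(s\sqrt{c+1})\big]\,ds
=(2\pi)^{-3/2}\int_0^\infty s^2e^{-(a+b+c+3)s^2/2}\,ds .
\]
Give the pair $(s,F)$ the probability law proportional to $s^2f_F(s)^3\,ds\,\Pr(dF)$, which is normalizable by the case $a=b=c=0$. Put
\[
Y_a=f_F(s\sqrt{a+1})/f_F(s).
\]
The previous identity is then the hypothesis of Lemma~\ref{lem:three}. The measure $\lambda$ is the law of $e^{-s^2/2}$ when $s$ has density proportional to $s^2e^{-3s^2/2}$.

The new law of $(s,F)$ has the same null sets as $ds\,\Pr(dF)$. So, for almost every $F$, the sequence $\log f_F(s\sqrt a)$, $a=1,2,\dots$, is affine in $a$ for almost every $s>0$. By continuity this holds for every $s>0$. Taking $s^2=1/l$ for $l=1,2,\dots$ shows that $v\mapsto\log f_F(\sqrt v)$ is affine on the positive rationals, and hence on $(0,\infty)$. By analyticity, $f_F$ is a centered normal density on all of $\R$. Dividing characteristic functions gives $F=\N(0,g)$ for some $g\ge0$. \qed

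\subsection{Proof of Proposition~\ref{prop:block}}\label{app:block}

Sufficiency follows from Lemma~\ref{lem:basic}. For necessity, put $W=(V^tV)^{-1}$ and $\zeta=R^{-1}Z$. Given $G$, the vector $\zeta$ is $\N_k(0,W+G^{1/2}WG^{1/2})$. By matching, any function of the direction of $\zeta$ has the same law as when $G=0$.

Fix $a\ne b$, and let $r=W_{ab}/\sqrt{W_{aa}W_{bb}}$. The conditional correlation of $\zeta_a$ and $\zeta_b$ is $r\gamma$, where
\[
\gamma=\frac{1+\sqrt{g_ag_b}}{\sqrt{(1+g_a)(1+g_b)}}\le1,
\]
with equality only if $g_a=g_b$. Since $\E\operatorname{sign}(\zeta_a\zeta_b)=(2/\pi)\,\E\arcsin(r\gamma)$, matching requires $\E\arcsin(r\gamma)=\arcsin r$. If $r\ne0$, this forces $g_a=g_b$ almost surely.

If $r=0$, then $\log|\zeta_a/\zeta_b|$ is distributed as the sum of two independent terms. One has the law that it would have when $G=0$, whose characteristic function has modulus $1/\cosh(\pi t/2)>0$. The other is $\frac12\log\{(1+g_a)/(1+g_b)\}$. The latter must therefore have characteristic function one, and again $g_a=g_b$ almost surely. \qed

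\subsection{Proof of Result~\ref{res:muntz}}\label{app:muntz}

The use of Blaschke products follows the classical proof of the M\"untz--Sz\'asz theorem \citep[Chapter~15]{Rudin}.

\paragraph{Part (a).}
Only necessity needs proof. A bounded holomorphic function on $\{\Re t>1/2\}$ that vanishes on $\mathcal S$ is identically zero, because its zeros violate the Blaschke condition. Dividing by $t$, we obtain:
\begin{quote}
$(*)$\quad A holomorphic function on $\{\Re t>0\}$ that is $O(|t|)$ on $\{\Re t\ge1/2\}$ and vanishes on $\mathcal S$ is identically zero.
\end{quote}
Fix unit vectors $u,u'$ and some $n_0\in\mathcal S$. Write $\xi_u=u^t\xi$, and for $\Re\kappa>0$ put
\[
D(\kappa)=\E e^{-\kappa\xi_u^2/2}-\E e^{-\kappa\xi_{u'}^2/2}.
\]
Let $n\in\mathcal S$ and $Z=\sqrt n\,\xi+\eps$. Since $Z$ has uniform direction, $\log|u'^tZ/u^tZ|$ is integrable with mean zero. We use the identities
\[
\log\frac{b^2}{a^2}=\int_0^\infty\big(e^{-wa^2/2}-e^{-wb^2/2}\big)\frac{dw}{w},\qquad
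\E e^{-w(u^tZ)^2/2}=(1+w)^{-1/2}\,\E\exp\Big(-\frac{w}{1+w}\,\frac{n\xi_u^2}{2}\Big).
\]
The first integrand has constant sign, so Fubini's theorem applies. Substituting $v=w/(1+w)$ gives
\begin{equation}\label{eq:abel}
\int_0^1\frac{D(nv)}{v\sqrt{1-v}}\,dv=0\qquad(n\in\mathcal S),
\end{equation}
and the integral converges absolutely.

For $\Re t>0$, define
\[
\Psi_1(t)=\int_0^1\frac{D(tv)-D(n_0v)}{v\sqrt{1-v}}\,dv .
\]
For $q\ge0$ and $\tau=\min(\Re t,n_0)$, we have $|e^{-tvq}-e^{-n_0vq}|\le|t-n_0|\,vq\,e^{-\tau vq}$. Use this bound for $v\le1/2$, and $|D|\le2$ for $v>1/2$. It follows that $\Psi_1$ is holomorphic and that $|\Psi_1(t)|\le C(1+|t-n_0|/\tau)$.

By $(*)$ and \eqref{eq:abel}, $\Psi_1\equiv0$. Hence
\[
\int_0^t\frac{D(\kappa)}{\kappa}\,(t-\kappa)^{-1/2}\,d\kappa=0\qquad\text{for all }t>0 .
\]
Convolving once more with $t^{-1/2}$ gives $\int_0^tD(\kappa)\kappa^{-1}\,d\kappa=0$, so $D\equiv0$. Thus the law of $\xi_u^2$ does not depend on $u$.

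It remains to treat signs. For $n\in\mathcal S$,
\[
0=\E\operatorname{sign}(u^tZ)=(2\pi)^{-1/2}\,\E\int_0^n\xi_ue^{-\kappa\xi_u^2/2}\kappa^{-1/2}\,d\kappa .
\]
So $\Psi_2(t)=\int_{n_0}^t\E[\xi_ue^{-\kappa\xi_u^2/2}]\,\kappa^{-1/2}\,d\kappa$ vanishes on $\mathcal S$. Its integrand is holomorphic for $\Re\kappa>0$ and bounded for $\Re\kappa\ge1/2$. By $(*)$, $\E[\xi_ue^{-\kappa\xi_u^2/2}]=0$ for all $\kappa>0$. Uniqueness of Laplace transforms shows that $\xi_u$ is symmetric. All projections $\xi_u$ therefore have the same law, so $\xi$ is spherical.

\paragraph{Part (b).}
For $z\notin(-\infty,0]$, define
\[
\Lambda(z)=\exp(-z^{1/2}-z^{-1/2})\prod_{n\in\mathcal S}\frac{z-1/n}{z+1/n}.
\]
The product converges absolutely and locally uniformly. So $\Lambda$ is holomorphic, is not identically zero, and vanishes at $1/n$ for each $n\in\mathcal S$.

Each factor of the product has modulus at most one when $\Re z\ge0$. Its squared modulus is at most $1+4/n$ when $-(\Im z)^2\le\Re z<0$. The product is therefore bounded on the union of these regions. The exponential has modulus at most $\exp\{-c(|z|^{1/2}+|z|^{-1/2})\}$ for $|\arg z|\le3\pi/4$, with $c>0$.

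Apply Cauchy's estimates on the disc with center $\mathrm{i}w$ and radius $\min(w^2,1)/10$. They show that all derivatives of $w\mapsto\Lambda(\mathrm{i}w)$ decay faster than any power as $|w|\to0$ or $|w|\to\infty$. Hence
\[
q(v)=\frac1{2\pi}\int_{-\infty}^\infty\Lambda(\mathrm{i}w)e^{\mathrm{i}wv}\,dw
\]
is a real, nonzero Schwartz function. Closing the contour in the right half-plane shows that $q(v)=0$ for $v\le0$, and that $\Lambda(z)=\int_0^\infty e^{-zv}q(v)\,dv$ for $\Re z>0$.

Let $\psi(\omega)=|\omega|^{-4}\sum_l\omega_l^4$, which is homogeneous of degree zero and is not constant since $k\ge2$. Define $\Delta$ on $\R^k$ by its Fourier transform,
\[
\widehat\Delta(\omega)=\psi(\omega)\,|\omega|^2q(|\omega|^2/2).
\]
Since $q$ vanishes to infinite order at zero, $\Delta$ is a real Schwartz function with integral zero. It is invariant under signed permutations and is not radial. Let $\xi$ have the standard Cauchy density plus $\delta\Delta$, with $\delta>0$ small enough for the stated bounds to hold.

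Fix $n\in\mathcal S$, and let $\Delta_n$ be the convolution of $\Delta$ with $\N_k(0,I/n)$. The Cauchy part is matching at every scale, so it suffices to show that $\int_0^\infty s^{k-1}\Delta_n(sx)\,ds=0$ for $x\ne0$. Put
\[
q_n(v)=\int_0^vq(w)e^{-w/n}\,dw .
\]
Because $\Lambda(1/n)=0$, $q_n$ is a Schwartz function vanishing on $(-\infty,0]$. So $\widehat H(\omega)=\psi(\omega)q_n(|\omega|^2/2)$ defines a Schwartz function $H$, and $\widehat\Delta_n=\omega^t\nabla\widehat H$. Inverting the transform gives $\Delta_n(x)=-\operatorname{div}(xH(x))$, that is,
\[
s^{k-1}\Delta_n(sx)=-\frac{d}{ds}\big[s^kH(sx)\big].
\]
The right side integrates to zero over $(0,\infty)$. \qed

\subsection{Proof of Result~\ref{res:clp}}\label{app:clp}

Write $k=k_i$ and $\nu=n-k_0-k\ge1$. By \eqref{eq:marg},
\begin{align*}
m_i(x_1,x_2,e)&=c_0\int_0^\infty s^{k+\nu-1}f_i(sx_1,sx_2)\,\phi_\nu(se)\,ds,\\
m_j(x_1,x_2,e)&=c_0\int_0^\infty s^{k+\nu-1}f_j(sx_1)\,\phi_d(sx_2)\,\phi_\nu(se)\,ds .
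\end{align*}

\paragraph{Part (a).}
As $L\to\infty$, the continuous functions $u\mapsto\int_0^Lr^{k-1}f_i(ru)\,dr$ on the unit sphere increase to a constant $c_k$, by \eqref{eq:match}. By Dini's theorem,
\[
\delta(L):=\sup_{|u|=1}\int_L^\infty r^{k-1}f_i(ru)\,dr\longrightarrow0 .
\]
The function $w(s)=s^\nu\phi_\nu(se)$ is bounded and tends to zero as $s\to0$. With $u=x/|x|$,
\[
\frac{|x|^km_i}{c_0}=\int_0^\infty r^{k-1}f_i(ru)\,w(r/|x|)\,dr
\le c_k\sup_{s\le L/|x|}w(s)+\delta(L)\sup_sw(s).
\]
Letting $|x_1|\to\infty$ and then $L\to\infty$ gives $m_i=o(|x_1|^{-k})$.

On the other hand, Cauchy tails give $f_j(x_1)\ge c|x_1|^{-k_j-1}\ge c|x_1|^{-k}$ for large $|x_1|$. Restricting the integral for $m_j$ to $1\le s\le2$ gives $m_j\ge c'|x_1|^{-k}$. Hence $B_{ij}\to0$.

\paragraph{Part (b).}
Fix a unit vector $u\in\R^{k_j}$. By Tonelli's theorem and Proposition~\ref{prop:info} applied to $\theta_j$,
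\[
\int_0^\infty\tau^{k-1}m_j(\tau u,x_2,e)\,d\tau
=c_0J_d(u)\int_0^\infty s^{\nu-1}\phi_d(sx_2)\phi_\nu(se)\,ds=\infty .
\]
Since $m_j$ is bounded in $\tau$, the divergence occurs at infinity. By \eqref{eq:match},
\[
\int_0^\infty\tau^{k-1}m_i(\tau u,0,e)\,d\tau=c_0c_k\int_0^\infty s^{\nu-1}\phi_\nu(se)\,ds<\infty .
\]
So $\liminf_{\tau\to\infty}B_{ij}(\tau u,0,e)=0$.

If $\theta_i$ is spherical, then $m_i(\tau u,x_2,e)=m_i(\tau'u,0,e)$ with $\tau'=(\tau^2+|x_2|^2)^{1/2}$. Since $k\ge2$, we have $\tau^{k-1}d\tau\le(\tau')^{k-1}d\tau'$. The integral of $\tau^{k-1}m_i$ is therefore finite for every $x_2$, and the same conclusion follows.

\paragraph{Part (c).}
Put $\rho=|\theta_j|$. By Proposition~\ref{prop:info}, $\E\rho^d<\infty$. Define the radial function
\[
h(z)=\E\big[(1+\rho)^{1-k_j}\,1_{\{||z|-\rho|\le1\}}\big],\qquad z\in\R^k .
\]
Its integral is positive and is at most a constant times $\E(1+\rho)^d$. Let $\theta_i$ have density proportional to $h$.

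Let $\zeta$ be uniform on the unit ball of $\R^k$ and independent of $\theta_j$. The density of $(\theta_j,0)+\zeta$ at $z$ is proportional to $\Pr(|(\theta_j,0)-z|\le1)$. This event requires $||z|-\rho|\le1$. Moreover, a unit ball contains a fraction at most $C(1+\rho)^{1-k_j}$ of the sphere of radius $\rho$ in $\R^{k_j}$. So this density is at most a constant times $h$.

By Jensen's inequality, $\E\phi_k(z-\zeta)\ge e^{-1/2}\phi_k(z)$ for every $z$. Therefore, for some $c>0$,
\[
f_i(x)\ge c\,\E\,\phi_k\big(x-(\theta_j,0)-\zeta\big)\ge c\,e^{-1/2}f_j(x_1)\,\phi_d(x_2).
\]
Hence $m_i\ge c\,e^{-1/2}m_j$ for all data. \qed

\subsection{Proof of Result~\ref{res:prior}}\label{app:prior}

Part~(a) follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:info}, since $\E g^{\nu/2}=\infty$ exactly when $\nu\ge2a_i$.

For part~(b), let $l\in\{i,j\}$ and $S_l=\SSE_0-\SSE_l$. Put $t=1+g$ and note that $k_l/2+a_l=(p+1)/2$. Up to a factor common to all models, \eqref{eq:marg} gives
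\begin{align*}
m_l&=a_lL_l^{a_l}\int_{L_l}^\infty t^{-(p+3)/2}\,(\SSE_l+S_l/t)^{-(n-k_0)/2}\,dt\\
&=a_lL_l^{a_l}\,S_l^{-(p+1)/2}\,\SSE_l^{-(n-k_0-p-1)/2}
\int_{L_l\SSE_l/S_l}^\infty v^{-(p+3)/2}(1+1/v)^{-(n-k_0)/2}\,dv .
\end{align*}
As $|x_1|\to\infty$, the $\SSE_l$ stay fixed, $S_l\to\infty$ and $S_i/S_j\to1$. If $n>k_0+p+1$, the last integral has a finite positive limit that does not depend on $l$. If $n=k_0+p+1$, it is asymptotic to $\log S_l$. In both cases the ratio of the two integrals tends to one, which gives the stated limit.

For part~(c), there is nothing to prove if $k_j=p$. Otherwise apply Result~\ref{res:clp}(b) with $M_i$ the full model. It shows that $\theta_j$ is not information consistent with $p-k_j$ degrees of freedom. By Proposition~\ref{prop:info}, it is then not information consistent with any smaller number. \qed

\end{document}
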